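\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\cd}{\mathrm{cd}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{itheorem}{Theorem}[section]
\newtheorem{idefinition}[itheorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{Pro-$p$ groups without their topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
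We show that the cohomological dimension of a pro-$p$ group is not determined by the underlying abstract group: the free pro-$p$ group of countable rank carries pro-$p$ group topologies of every dimension $1,2,\dots,\infty$. We also classify the maximal pro-$p$ Galois groups of global fields as abstract groups; they remember exactly their non-free decomposition groups. Both results rest on a criterion for a pro-$p$ group to be a coproduct with respect to discontinuous homomorphisms. The first also requires a Kan--Thurston theorem for pro-$p$ groups whose finitely generated subgroups are all free.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be a prime, and let $G$ be a pro-$p$ group. If $G$ is topologically finitely generated, then a theorem of Serre says that its subgroups of finite index are open, so the group law determines the topology. Nikolov and Segal \cite{NS} extended this to all finitely generated profinite groups. Many groups of arithmetic interest are not finitely generated, however, and for them one can ask how much of the topology survives in the abstract group. Does it determine the cohomological dimension? Does it detect freeness? If $G$ is a Galois group, what does it know about the field?

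Abstractly isomorphic pro-$p$ groups need not be isomorphic, and Kiehlmann \cite{Kie} classified the countably based abelian ones up to both kinds of isomorphism. This does not touch the questions above, as an abelian pro-$p$ group of finite cohomological dimension is finitely generated. Our goal is to answer these questions, the last one for the maximal pro-$p$ Galois groups of global fields. We know of no earlier answer, and we have not found the questions posed in print.

Serre's theorem shows that the abstract group knows its finitely generated closed subgroups, together with their topology. This suggests the following definition.

\begin{idefinition}
A pro-$p$ group is \emph{locally free} if each of its finitely generated closed subgroups is a free pro-$p$ group.
\end{idefinition}

Beyond local freeness, only one abstract invariant is left.

\begin{itheorem}\label{thm:free}
Let $G$ be a locally free pro-$p$ group which is not finitely generated, and let $G'$ be any pro-$p$ group. Then $G$ and $G'$ are abstractly isomorphic if and only if $G'$ is locally free, is not finitely generated, and has the same cardinality as $G$.
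\end{itheorem}

For example, the Sylow $p$-subgroups of the absolute Galois groups of $\Q_p$ and $\F_p((t))$ are abstractly isomorphic, although their cohomological dimensions are $2$ and $1$. The free pro-$p$ groups of infinite ranks $\kappa$ and $\lambda$ are abstractly isomorphic exactly when $2^\kappa=2^\lambda$, and we will see that they are always elementarily equivalent. For comparison, elementarily equivalent finitely generated profinite groups are isomorphic \cite{JL}.

A countable discrete group whose finitely generated subgroups are free has cohomological dimension at most $2$. For pro-$p$ groups there is no such bound. In fact, one has the following relative of the Kan--Thurston theorem \cite{KT}.

\begin{itheorem}\label{thm:KT}
Let $T$ be a finite connected simplicial set of dimension at most $n$, where $n\geq 2$. There is a countably based locally free pro-$p$ group $G$ with $\cd(G)\leq n$ and an injection
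\[ H^*(T,\F_p)\hookrightarrow H^*(G,\F_p) \]
compatible with cup products and Steenrod operations.
\end{itheorem}

Together, these theorems give our main result.

\begin{itheorem}\label{thm:main}
Let $F$ be the free pro-$p$ group of countably infinite rank.
\begin{enumerate}
\item For each $n\in\{1,2,\dots,\infty\}$, there is a countably based pro-$p$ group of cohomological dimension $n$ which is abstractly isomorphic to $F$.
\item The group $F$ is an absolute Galois group, and is abstractly isomorphic to a pro-$p$ group which is not one.
\end{enumerate}
\end{itheorem}

In particular, no condition on the underlying abstract group can characterize free pro-$p$ groups, projective groups, or absolute Galois groups among profinite groups.

Finally, let $K$ be a global field of characteristic different from $p$, and write $G_K(p)$ for the Galois group of its maximal $p$-extension. A number field is determined by the maximal prosolvable quotient of its absolute Galois group, viewed as a topological group \cite{Uch}. The abstract group $G_K(p)$, on the other hand, turns out to be a purely local invariant. Let $I_K$ be the set of non-complex places $v$ of $K$ such that $K_v$ contains the $p$-th roots of unity.

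\begin{itheorem}\label{thm:global}
Let $K$ and $L$ be global fields of characteristic different from $p$. The following are equivalent.
\begin{enumerate}
\item The groups $G_K(p)$ and $G_L(p)$ are abstractly isomorphic.
\item There is a bijection $v\mapsto v'$ from $I_K$ to $I_L$ with $G_{K_v}(p)\simeq G_{L_{v'}}(p)$ for all $v$.
\end{enumerate}
\end{itheorem}

For odd $p$, condition (2) amounts to comparing finitely many integers, see Corollary \ref{cor:odd}. It shows, for instance, that $G_K(p)$ is abstractly isomorphic to $G_\Q(p)$ for every number field $K$ in which $p$ is unramified, whatever its degree, and also for suitable function fields $K$.

The closest earlier work known to us is that of Bar-On and Nikolov \cite{BN}, who compute the profinite completions of Demushkin groups of infinite rank and find them to be free. We make no claim on the freeness of such completions. What is needed here is a universal property with respect to generators which lie in the group itself, in the presence of non-free local factors; it is this that yields isomorphisms of the groups, and not merely of their completions. The cohomological hypothesis that we use is modelled on relative projectivity, as in \cite{Har}. The proof of Theorem \ref{thm:KT} modifies a finite complex infinitely many times, a method familiar from cohomological dimension theory \cite{Dra}.

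The paper is arranged as follows. In \S\ref{sec:abstract}, we prove the universal property and deduce Theorem \ref{thm:free}. In \S\ref{sec:tower}, we prove Theorems \ref{thm:KT} and \ref{thm:main}. In \S\ref{sec:global}, we treat global fields.

\medskip
\noindent\textbf{Conventions.} Cohomology has coefficients in $\F_p$ unless indicated otherwise, and cohomology of a profinite group is continuous cohomology. For pro-$p$ groups, ``finitely generated'' and ``free'' are meant in the topological sense, and the trivial group is free. The rank of $G$ is $\dim H^1(G)$; if it is an infinite cardinal $\kappa$, then $|G|=2^\kappa$. We use the following facts from \cite[Chapter I]{Ser} without comment: $\cd(G)\leq n$ if and only if $H^{n+1}(G)=0$; the group $G$ is free if and only if $H^2(G)=0$; cohomological dimension does not increase on passing to closed subgroups; and cohomology carries cofiltered limits of profinite groups to colimits.

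\section{Abstract homomorphisms}\label{sec:abstract}

In this section we study the category whose objects are pro-$p$ groups and whose morphisms are all group homomorphisms. We write $\Hom(G,P)$ for the set of such morphisms. After two preliminary lemmas in \S\ref{ss:prelim}, we recognize certain coproducts in this category in \S\ref{ss:universal}, and specialize to locally free groups in \S\ref{ss:locfree}.

\subsection{Continuity and uniqueness}\label{ss:prelim}

We need Serre's theorem in the following form, see \cite[Theorem 1.17 and Corollary 1.21]{DDMS}.

\begin{lemma}[Serre]\label{lem:serre}
Every homomorphism from a finitely generated pro-$p$ group to a pro-$p$ group is continuous.
\end{lemma}

By compactness, an abstract isomorphism $G\to G'$ of pro-$p$ groups therefore maps each finitely generated closed subgroup of $G$ homeomorphically onto a finitely generated closed subgroup of $G'$.

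For any group $\Gamma$, set
\[ V(\Gamma)=\Gamma/\Gamma^p[\Gamma,\Gamma], \]
where no closure is taken. If $G$ is a finitely generated pro-$p$ group, then $V(G)$ is the dual of $H^1(G)$ by Lemma \ref{lem:serre}. If $G$ has infinite rank $\kappa$, then $V(G)$ surjects onto the Frattini quotient $\F_p^\kappa$, so
\begin{equation}\label{eq:dim}
\dim_{\F_p}V(G)=2^\kappa=|G|.
\end{equation}

\begin{lemma}\label{lem:unique}
Let $\Gamma$ be a group, and let $S\subset\Gamma$ be a subset which spans $V(\Gamma)$. Two homomorphisms from $\Gamma$ to a pro-$p$ group $P$ which agree on $S$ are equal.
\end{lemma}

\begin{proof}
We may assume that $P$ is finite. The image $R$ of $\Gamma$ in $P\times P$ is a finite $p$-group, and the image of $S$ spans $V(R)$. By the Burnside basis theorem, the image of $S$ generates $R$. Thus $R$ lies in the diagonal.
\end{proof}

\subsection{A universal property}\label{ss:universal}

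The following notion expresses that the relations visible in finitely generated subgroups all come from a given list of subgroups.

\begin{definition}\label{def:local}
A family $(G_i)_{i\in I}$ of finitely generated closed subgroups of a pro-$p$ group $G$ is a \emph{system of local factors} if:
\begin{enumerate}
\item The map $\bigoplus_{i\in I}V(G_i)\to V(G)$ is injective.
\item For every finitely generated closed subgroup $H\subset G$, the restriction map
\[ H^2(H)\longrightarrow\prod_{i\in I}\prod_{g\in G}H^2(H\cap gG_ig^{-1}) \]
is injective.
\end{enumerate}
A \emph{complement} to the system is a subset $X\subset G$ which maps bijectively to a basis of the cokernel of the map in (1).
\end{definition}

Complements always exist. The empty family is a system of local factors exactly when $G$ is locally free.

\begin{proposition}\label{prop:universal}
Let $(G_i)_{i\in I}$ be a system of local factors of $G$, with complement $X$. For every pro-$p$ group $P$, restriction gives a bijection
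\[ \Hom(G,P)\longrightarrow P^X\times\prod_{i\in I}\Hom(G_i,P). \]
\end{proposition}

\begin{proof}
Injectivity is Lemma \ref{lem:unique}. Both sides commute with limits in $P$, so it suffices to prove surjectivity for finite $P$. We use induction on $|P|$, the case $P=1$ being clear. Fix a map $f:X\to P$ and homomorphisms $f_i:G_i\to P$, and let $Z\subset P$ be a central subgroup of order $p$. By induction, there is a homomorphism $\bar\rho:G\to P/Z$ extending the reductions of $f$ and the $f_i$.

We first lift $\bar\rho$ to $P$, ignoring the prescribed values. Let $H\subset G$ be a finitely generated closed subgroup. By Lemma \ref{lem:serre}, the restriction $\bar\rho|_H$ is continuous, so the obstruction to lifting it is a class in $H^2(H,Z)\simeq H^2(H)$. Fix $i\in I$ and $g\in G$, and choose $\tilde g\in P$ above $\bar\rho(g)$. Then
\[ h\longmapsto \tilde g\, f_i(g^{-1}hg)\,\tilde g^{-1} \]
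is a lift of $\bar\rho$ on $gG_ig^{-1}$, and it is continuous by Lemma \ref{lem:serre}. Hence the obstruction vanishes on $H\cap gG_ig^{-1}$. By Definition \ref{def:local} (2), it vanishes on $H$. The set of lifts of $\bar\rho|_H$ is therefore non-empty, and it is finite since it is a torsor under $\Hom(H,Z)$. As $H$ varies, these sets form a cofiltered system of non-empty finite sets, whose limit is non-empty. Since $G$ is the directed union of the groups $H$, a point of the limit is a homomorphism $\rho':G\to P$ lifting $\bar\rho$.

Now write $f_i=\rho'\cdot\chi_i$ on $G_i$ and $f=\rho'\cdot\chi_X$ on $X$. Then $\chi_i:G_i\to Z$ is a homomorphism, and $\chi_X$ is a map $X\to Z$. By Definition \ref{def:local} (1) and the choice of $X$, there is a homomorphism $\chi:G\to V(G)\to Z$ extending $\chi_X$ and all the $\chi_i$. The homomorphism $\rho'\cdot\chi$ has the required restrictions.
\end{proof}

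Thus $G$ is the coproduct of the $G_i$ and of $|X|$ copies of $\Z_p$. Coproducts are unique, so we obtain:

\begin{corollary}\label{cor:iso}
Let $(G_i)_{i\in I}$ and $(G'_i)_{i\in I}$ be systems of local factors of $G$ and $G'$, with complements $X$ and $X'$. Any family of isomorphisms $G_i\simeq G'_i$, together with any bijection $X\simeq X'$, extends uniquely to an abstract isomorphism $G\simeq G'$.
\end{corollary}

\begin{proof}
Proposition \ref{prop:universal} extends the given maps to a homomorphism $\phi:G\to G'$, and their inverses to a homomorphism $\psi:G'\to G$. The composite $\psi\phi$ is the identity on $X$ and on each $G_i$, so it is the identity by Lemma \ref{lem:unique}. The same applies to $\phi\psi$.
\end{proof}

\subsection{Locally free groups}\label{ss:locfree}

We now take the system of local factors to be empty.

\begin{proof}[Proof of Theorem \ref{thm:free}]
The conditions are necessary by Lemma \ref{lem:serre}. If they hold, then complements to the empty systems in $G$ and $G'$ have the same cardinality by \eqref{eq:dim}, and Corollary \ref{cor:iso} applies.
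\end{proof}

\begin{example}\label{ex:sylow}
Let $S$ be a Sylow $p$-subgroup of the absolute Galois group of $\Q_p$. It is a Demushkin group of countable rank, by Labute \cite{Lab}. We check directly that it is locally free.

Let $H\subset S$ be closed, with fixed field $E$. Then $E$ contains $\mu_p$ and has infinite degree over $\Q_p$. Suppose first that the degrees of the finite subextensions of $E/\Q_p$ are divisible by arbitrarily large powers of $p$. Then $H^2(H)\simeq\Br(E)[p]=0$ by local class field theory, so $H$ is free. Otherwise, there is a finite subextension $M\supset\Q_p(\mu_p)$ such that every finite subextension $M'$ of $E/M$ has degree prime to $p$ over $M$. The restriction maps $H^*(M',\F_p)\to H^*(H)$ are then injective. Since $\dim H^1(M',\F_p)>[M':\Q_p]$ and $H^2(M',\F_p)\neq0$, the group $H$ has infinite rank and is not free.

The second case applies to $H=S$. So $S$ is locally free, of countably infinite rank, and of cohomological dimension $2$. A Sylow $p$-subgroup $S'$ of the absolute Galois group of $\F_p((t))$ is countably based, and it is free of infinite rank by Artin--Schreier theory. By Theorem \ref{thm:free}, the groups $S$ and $S'$ are abstractly isomorphic.
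\end{example}

\begin{remark}
Permuting a complement shows that a locally free group of countably infinite rank has $2^{2^{\aleph_0}}$ abstract automorphisms. At most $2^{\aleph_0}$ of them are continuous.
\end{remark}

Whether the free pro-$p$ groups of ranks $\aleph_0$ and $\aleph_1$ are abstractly isomorphic is independent of the usual axioms of set theory, since it is equivalent to $2^{\aleph_0}=2^{\aleph_1}$. Their first order theories agree in any case:

\begin{corollary}
Any two locally free pro-$p$ groups of infinite rank are elementarily equivalent as groups.
\end{corollary}

\begin{proof}
Let $G$ and $G'$ be the groups, with complements $X$ and $X'$; these sets are uncountable. For $Y\subset X$, let $e_Y$ be the endomorphism of $G$ which fixes $Y$ and kills $X\setminus Y$. It is idempotent. Let $G_Y$ be its image, which increases with $Y$.

Every $g\in G$ lies in $G_Y$ for some countable $Y$. Indeed, each element of $G$ is a finite product of elements of $X$, $p$-th powers and commutators. Starting from $g$, and repeatedly adjoining the elements occurring in such expressions, we find a countable subgroup $\Gamma\ni g$ such that $Y=X\cap\Gamma$ spans $V(\Gamma)$. By Lemma \ref{lem:unique}, the map $e_Y$ is the identity on $\Gamma$.

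Let $b:Y\to Y'$ be a bijection between countable subsets of $X$ and $X'$, and let $\phi_b:G\to G'$ extend $b$ and kill $X\setminus Y$. Comparing values on the complements gives $e_{Y'}\phi_b=\phi_b$ and $\phi_{b^{-1}}\phi_b=e_Y$, and symmetrically. So $\phi_b$ restricts to an isomorphism $G_Y\simeq G'_{Y'}$. If $c$ extends $b$, then $\phi_ce_Y=\phi_b$, so these isomorphisms are compatible. They form a back-and-forth system between $G$ and $G'$, which proves the claim.
\end{proof}

\section{Locally free groups of large dimension}\label{sec:tower}

We prove Theorem \ref{thm:KT} by constructing a tower of finite complexes above $T$. The maps in the tower will admit transfers in the sense of \S\ref{ss:transfer}, which keeps the cohomology of $T$ alive. They will also factor classes on finite covers through surfaces of large genus, using the fibrations of \S\ref{ss:test}, which kills these classes on finitely generated subgroups. The tower is built in \S\ref{ss:tower}, and Theorem \ref{thm:main} is deduced in \S\ref{ss:main}.

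\subsection{Transfers}\label{ss:transfer}

A simplicial set is \emph{finite} if it has finitely many non-degenerate simplices. We write $\F_p[B]$ for the free simplicial $\F_p$-module on a simplicial set $B$.

\begin{definition}
A \emph{transfer} for a map $\pi:E\to B$ of simplicial sets is a map $s:\F_p[B]\to\F_p[E]$ of simplicial modules such that, for each simplex $b$ of $B$, the element $s(b)$ is a linear combination of simplices in $\pi^{-1}(b)$ whose coefficients sum to $1$.
\end{definition}

A transfer splits $\F_p[E]\to\F_p[B]$. So if $\pi$ admits one, then $\pi$ is surjective and $\pi^*:H^*(B)\to H^*(E)$ is injective. Transfers are the same as sections of $A(E/B)\to B$, where $A(E/B)$ is the simplicial set of pairs $(b,c)$ with $c\in\F_p[\pi^{-1}(b)]$ of coefficient sum $1$. The formation of $A(E/B)$ commutes with base change, so transfers can be pulled back.

Transfers can also be pushed down a finite covering, by a multiplicative construction in the style of the Evens norm \cite{Eve}:

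\begin{lemma}\label{lem:norm}
Let $B$ be a finite connected simplicial set of dimension at most $n$, let $q:\widetilde B\to B$ be a finite covering, and let $E\to\widetilde B$ be a map admitting a transfer. Then there is a map $B'\to B$ such that:
\begin{enumerate}
\item $B'$ is finite and connected, of dimension at most $n$.
\item $B'\to B$ admits a transfer.
\item The projection $B'\times_B\widetilde B\to\widetilde B$ factors through $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the simplicial set whose simplices are tuples $(b,(e_{\tilde b})_{\tilde b\in q^{-1}(b)})$, where $b$ is a simplex of $B$ and $e_{\tilde b}$ is a simplex of $E$ above $\tilde b$. This makes sense because $q$ is a covering, so every simplicial operator $\theta$ induces a bijection $q^{-1}(b)\to q^{-1}(\theta^*b)$. Evaluation gives a map $R\times_B\widetilde B\to E$ over $\widetilde B$. If $s$ is a transfer for $E\to\widetilde B$, then
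\[ t(b)=\bigotimes_{\tilde b\in q^{-1}(b)}s(\tilde b) \]
is a transfer for $R\to B$; here we identify the free module on a finite product of sets with the tensor product of the free modules.

Let $R'\subset R$ be generated by the simplices occurring in $t(b)$, for $b$ non-degenerate. Then $R'$ is finite, of dimension at most $n$, and $t$ takes values in $\F_p[R']$. For a connected component $C$ of $R'$, let $t_C$ be the composite of $t$ with the projection $\F_p[R']\to\F_p[C]$. The coefficient sum of $t_C(b)$ is unchanged by simplicial operators. As $B$ is connected, it is a constant $\lambda_C$. These constants sum to $1$, so some $\lambda_C$ is non-zero. Take $B'=C$, with the transfer $\lambda_C^{-1}t_C$.
\end{proof}

\subsection{The test fibrations}\label{ss:test}

Fix $j\geq2$ and $g\geq1$. Let $K_j$ be the standard simplicial Eilenberg--MacLane space $K(\F_p,j)$, so that maps to $K_j$ are normalized $j$-cocycles. Its $j$-skeleton is a wedge of $j$-spheres.

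Let $\Sigma_g$ be the closed oriented surface of genus $g$. Represent the mod $p$ fundamental cohomology class of $\Sigma_g\times(S^1)^{j-2}$ by a minimal Kan fibration
\[ W_{j,g}\longrightarrow K_j,\qquad |W_{j,g}|\simeq\Sigma_g\times(S^1)^{j-2}. \]
This is a fibre bundle \cite[\S 11]{May}. Its fibre $Y$ is connected, because $K_j$ is simply connected. Set $A_{j,g}=A(W_{j,g}/K_j)$. Lifts of a map $f:B\to K_j$ to $A_{j,g}$ are the same as transfers for $f^*W_{j,g}\to B$.

\begin{lemma}\label{lem:test}
The map $A_{j,g}\to K_j$ has the following properties.
\begin{enumerate}
\item It is a Kan fibration. Its fibre is connected and simple, with $r$-th homotopy group $\widetilde H_r(Y,\F_p)$.
\item It has a section over the $j$-skeleton of $K_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W=W_{j,g}$ and $A=A_{j,g}$. Since $W\to K_j$ is a fibre bundle, so is $A\to K_j$. Subtracting a base point of $Y$ identifies its fibre with the simplicial abelian group $\ker(\F_p[Y]\to\F_p)$. This proves (1).

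The inclusion $W\subset A$ induces the mod $p$ Hurewicz map on the homotopy groups of the fibres. Hence the boundary map $\pi_j(K_j)\to\widetilde H_{j-1}(Y,\F_p)$ of the fibration $A\to K_j$ is the composite
\[ \pi_j(K_j)\simeq\pi_j(W,Y)\longrightarrow H_j(W,Y;\F_p)\stackrel{\partial}{\longrightarrow}\widetilde H_{j-1}(Y,\F_p). \]
As $K_j$ is $(j-1)$-connected and $Y$ is connected, the Serre spectral sequence gives $H_j(W,Y;\F_p)\simeq H_j(K_j,\F_p)=\F_p$. The map $H_j(W,\F_p)\to H_j(K_j,\F_p)$ is surjective because the fundamental class is non-zero. Therefore $\partial=0$, and $\pi_j(A)\to\pi_j(K_j)$ is surjective. By the homotopy lifting property, each sphere in the $j$-skeleton of $K_j$ has a based lift to $A$. This proves (2).
\end{proof}

\subsection{The tower}\label{ss:tower}

Fix $T$ and $n$ as in Theorem \ref{thm:KT}. We will construct a tower
\[ T=T_0\longleftarrow T_1\longleftarrow T_2\longleftarrow\cdots \]
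of pointed finite connected simplicial sets of dimension at most $n$, in which every map admits a transfer.

Let $G_m$ denote the pro-$p$ completion of $\pi_1(T_m)$. The maps $G_{m+1}\to G_m$ will be injective on $H^1$, and hence surjective. An open subgroup $U\subset G_m$ determines a pointed connected finite covering $T_{m,U}\to T_m$. The pro-$p$ topology of a group induces the full pro-$p$ topology on each of its open subgroups, so $U$ is the pro-$p$ completion of $\pi_1(T_{m,U})$. In particular,
\begin{equation}\label{eq:H1}
H^1(T_{m,U})=H^1(U).
\end{equation}

\begin{construction}\label{cons:tower}
Once $T_m$ is defined, a \emph{task of level $m$} is a tuple $(U,j,g,f)$, where $U\subset G_m$ is open, $2\leq j\leq n$, $g\geq1$, and $f:T_{m,U}\to K_j$ is a map which lifts to $A_{j,g}$. The tasks of level $m$ form a non-empty countable set, as $G_m$ is finitely generated and $T_{m,U}$ is finite. We enumerate them by $\N$. Fix also a surjection $l\mapsto(m(l),t(l))$ from $\N$ to $\N\times\N$ with $m(l)\leq l$.

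Suppose that $T_0,\dots,T_l$ have been defined, and let $(U,j,g,f)$ be the $t(l)$-th task of level $m=m(l)$. Apply Lemma \ref{lem:norm} to
\[ B=T_l,\qquad \widetilde B=T_l\times_{T_m}T_{m,U},\qquad E=\widetilde B\times_{K_j}W_{j,g}. \]
The map $E\to\widetilde B$ admits a transfer because $f$ lifts to $A_{j,g}$. Set $T_{l+1}=B'$, with any base point above that of $T_l$.
\end{construction}

Let $G=\lim_m G_m$, a countably based pro-$p$ group. For a closed subgroup $H\subset G$, write $H_m$ for its image in $G_m$. Let $J_H$ be the set of pairs $(m,U)$ where $U\subset G_m$ is an open subgroup containing $H_m$. Declare $(m',U')\geq(m,U)$ if $m'\geq m$ and $U'$ maps into $U$. Then $J_H$ is directed, and the pointed coverings $T_{m,U}$ form an inverse system over it. Define
\[ h^i(H)=\varinjlim_{(m,U)\in J_H}H^i(T_{m,U}). \]
Every task is treated at some stage, and the pullback of $T_{m,U}$ to a later stage is the covering attached to the preimage of $U$. So the tower has the following property:
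\begin{itemize}
\item[$(\ast)$] If $(m,U)\in J_H$, $2\leq j\leq n$, and $f:T_{m,U}\to K_j$ lifts to $A_{j,g}$, then $f$ lifts to $W_{j,g}$ after increasing $(m,U)$ in $J_H$.
\end{itemize}

The main point is the next vanishing statement.

\begin{proposition}\label{prop:vanish}
If $H\subset G$ is a finitely generated closed subgroup, then $h^j(H)=0$ for all $j\geq2$.
\end{proposition}

\begin{proof}
This is clear for $j>n$, and we argue by descending induction. Suppose that $2\leq j\leq n$ and that $h^i(H)=0$ for all $i>j$. Represent a class $\alpha\in h^j(H)$ by a map $f:T_{m,U}\to K_j$. Choose $g$ such that $2g$ exceeds the rank of $H$.

We claim that $f$ lifts to $A_{j,g}$ after increasing $(m,U)$. By Lemma \ref{lem:test} (2), there is a lift over the $j$-skeleton. Suppose that there is a lift over the $r$-skeleton, where $j\leq r<n$. Obstruction theory \cite[Chapter VI]{Whi} attaches to it a class in
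\[ H^{r+1}\big(T_{m,U},\widetilde H_r(Y,\F_p)\big)=H^{r+1}(T_{m,U})\otimes_{\F_p}\widetilde H_r(Y,\F_p). \]
The coefficients are constant because they are pulled back from the simply connected space $K_j$, and the equality holds because $T_{m,U}$ is finite. This class is compatible with pullback. Since $h^{r+1}(H)=0$, it vanishes after increasing $(m,U)$. Then $f$ has a lift over the $(r+1)$-skeleton, obtained after modifying the given one on the $r$-simplices. All the $T_{m,U}$ have dimension at most $n$, so the claim follows after $n-j$ steps.

By $(\ast)$, we may now assume that $f$ lifts to $W_{j,g}$. Then $\alpha$ is represented by a cup product $u^*\omega\cup\gamma$, where $u:|T_{m,U}|\to\Sigma_g$ is a continuous map, $\omega$ generates $H^2(\Sigma_g)$, and $\gamma\in H^{j-2}(T_{m,U})$. Using \eqref{eq:H1}, consider the composite
\[ H^1(\Sigma_g)\stackrel{u^*}{\longrightarrow}H^1(U)\longrightarrow H^1(H_m). \]
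By the choice of $g$, it kills some $\chi\neq0$. The kernel $U'$ of the character $u^*\chi$ of $U$ therefore contains $H_m$, and $u^*\chi$ vanishes on $T_{m,U'}$. By Poincar\'e duality, $\omega=\chi\cup\chi'$ for some $\chi'\in H^1(\Sigma_g)$. Hence $u^*\omega$ vanishes on $T_{m,U'}$, and $\alpha=0$.
\end{proof}

In particular, the tower is aspherical modulo $p$:

\begin{lemma}\label{lem:aspherical}
For every closed subgroup $H\subset G$, there is an isomorphism $H^*(H)\simeq h^*(H)$ compatible with cup products and Steenrod operations.
\end{lemma}

\begin{proof}
For the trivial subgroup, we have $h^0(1)=\F_p$. Moreover $h^1(1)=0$ by \eqref{eq:H1}, and $h^i(1)=0$ for $i\geq2$ by Proposition \ref{prop:vanish}.

For general $H$, let $N$ range over the open normal subgroups of $G_m$. The pairs $(m,N)$ are cofinal in $J_1$, and the pairs $(m,H_mN)$ are cofinal in $J_H$. The covering $T_{m,N}\to T_{m,H_mN}$ is Galois with group $H_mN/N$, and these groups have limit $H$. The colimit of the Cartan--Leray spectral sequences is thus a spectral sequence
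\[ H^a(H,h^b(1))\Longrightarrow h^{a+b}(H). \]
It is concentrated in the row $b=0$, so its edge map is an isomorphism. The edge map is induced by the classifying maps of the coverings, so it respects products and operations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KT}]
By Proposition \ref{prop:vanish} and Lemma \ref{lem:aspherical}, every finitely generated closed subgroup $H\subset G$ has $H^2(H)=0$. So $G$ is locally free. Applying Lemma \ref{lem:aspherical} to $G$ itself gives
\[ H^*(G)\simeq\varinjlim_m H^*(T_m). \]
The right side vanishes in degrees above $n$, so $\cd(G)\leq n$. The transition maps are injective because of the transfers, so $H^*(T)$ injects.
\end{proof}

\subsection{Topologies on the free group}\label{ss:main}

To reach infinite dimension, we use the Kurosh theorem in the following form \cite{HR,Har}. A finitely generated closed subgroup of a free pro-$p$ product of finitely many countably based pro-$p$ groups is the free pro-$p$ product of a free pro-$p$ group and finitely many closed subgroups of conjugates of the factors.

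\begin{lemma}\label{lem:closure}
Finite free pro-$p$ products of countably based locally free groups are locally free. Cofiltered limits of locally free groups are locally free.
\end{lemma}

\begin{proof}
In the Kurosh decomposition of a finitely generated subgroup $H$, each factor is a quotient of $H$. So each factor is finitely generated, hence free, and then $H$ is free. For the second claim, a finitely generated closed subgroup $H$ of the limit is the limit of its images. These are free, so $H^2(H)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A countably based locally free group which is not free has countably infinite rank. By Theorem \ref{thm:free}, it is abstractly isomorphic to $F$. It is therefore enough to find such groups with the stated properties.

For (1), the case $n=1$ is given by $F$. For $2\leq n<\infty$, Theorem \ref{thm:KT} applied to the sphere $S^n$ gives a group $P_n$ with $\cd(P_n)=n$. For $n=\infty$, take
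\[ P_\infty=\lim_N\,(P_2\amalg\dots\amalg P_N), \]
where each transition map kills the last factor. This group is countably based, and locally free by Lemma \ref{lem:closure}. It contains every $P_n$, so its cohomological dimension is infinite.

For (2), the group $F$ is isomorphic to the absolute Galois group $S'$ of Example \ref{ex:sylow}. Now suppose that a non-free pro-$p$ group $G$ is the absolute Galois group of a field $E$. Then $E$ has characteristic different from $p$, and contains $\mu_p$. By the Merkurjev--Suslin theorem \cite{MS}, every $x\in H^2(G)$ is a sum of products $ab$ with $a,b\in H^1(G)$. If $p$ is odd, then $(ab)^2=0$, so $x^p=0$. If $p=2$, then $a^2=\epsilon a$ for all $a\in H^1(G)$, where $\epsilon$ is the class of $-1$; thus $\mathrm{Sq}^1(ab)=a^2b+ab^2=0$, and $\mathrm{Sq}^1x=0$.

Apply Theorem \ref{thm:KT} to a triangulation of $\mathbf{CP}^p$ if $p$ is odd, and of the suspension of $\mathbf{RP}^2$ if $p=2$. The resulting group has a class in degree $2$ violating the relevant identity, so it is not an absolute Galois group.
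\end{proof}

\section{Galois groups of global fields}\label{sec:global}

Fix a global field $K$ of characteristic different from $p$, with maximal $p$-extension $K(p)$, and set $G=G_K(p)$. We show in \S\ref{ss:decomp} that the non-free decomposition groups form a system of local factors, and that the abstract group $G$ remembers them. The classification follows in \S\ref{ss:class}.

\subsection{Decomposition groups}\label{ss:decomp}

In this section, a \emph{Demushkin group} is a finitely generated pro-$p$ group $D$ such that $\dim H^2(D)=1$ and the cup product on $H^1(D)$ is non-degenerate. We use the following results, in which $M$ is a global field of characteristic different from $p$; see \cite[Chapters VII--IX]{NSW}.
\begin{enumerate}
\item[(a)] If $v\notin I_M$, then $G_{M_v}(p)$ is free. If $v\in I_M$, then it is a Demushkin group. For non-archimedean $v\in I_M$, its rank is $[M_v:\Q_p]+2$ if $v\mid p$ and is $2$ otherwise, and the torsion subgroup of its abelianization has order $q_v:=|\mu_{p^\infty}(M_v)|$.
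\item[(b)] (Grunwald--Wang.) For each finite set $S$ of places, $H^1(M,\F_p)\to\prod_{v\in S}H^1(M_v,\F_p)$ is surjective.
\item[(c)] (Hasse principle.) Restriction defines an injection $H^2(M,\F_p)\to\bigoplus_vH^2(M_v,\F_p)$.
\end{enumerate}
Statement (c) is the Hasse principle for the Brauer group of $M(\mu_p)$, combined with the fact that $[M(\mu_p):M]$ is prime to $p$. We also note that the inflation map $H^2(G_E(p))\to H^2(E,\F_p)$ is injective for every field $E$, since $H^1(E(p),\F_p)=0$.

Let $w$ be a place of $K(p)$ above $v$. By (b), the union of the completions at $w$ of the finite subextensions of $K(p)/K$ has no cyclic extension of degree $p$. So the decomposition group $D_w\subset G$ is the full group $G_{K_v}(p)$. The same holds with $K$ replaced by any finite subextension. For each $v$, choose one $w$ above it and write $D_v=D_w$.

\begin{proposition}\label{prop:factors}
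The family $(D_v)_{v\in I_K}$ is a system of local factors of $G$. Any complement has cardinality $2^{\aleph_0}$.
\end{proposition}

\begin{proof}
By (b), the map $H^1(G)\to\prod_{v\in S}H^1(D_v)$ is surjective for every finite $S\subset I_K$. Dually, $\bigoplus_{v\in I_K}V(D_v)$ injects into the Frattini quotient of $G$, and hence into $V(G)$. This is the first condition of Definition \ref{def:local}. The set $I_K$ is countably infinite by Chebotarev's theorem, so $G$ has countably infinite rank. By \eqref{eq:dim}, the cokernel has dimension $2^{\aleph_0}$.

For the second condition, let $H\subset G$ be closed, and let $\alpha\in H^2(H)$ be non-zero. Extend $\alpha$ to a class on an open subgroup $U_0\supset H$. For each open subgroup $U$ with $H\subset U\subset U_0$, we get a non-zero class $\alpha_U\in H^2(U)$. If $M$ is the fixed field of $U$, then $U=G_M(p)$. Let $B(U)$ be the set of places of $M$ on whose decomposition groups $\alpha_U$ is non-zero. By (c) and the injectivity of inflation, $B(U)$ is finite and non-empty.

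The sets $B(U)$ form an inverse system under restriction of places, so their limit is non-empty. A point of the limit is a place of the fixed field of $H$; extend it to a place $w$ of $K(p)$. Then $\alpha_U$ is non-zero on $U\cap D_w$ for all $U$. Since
\[ H^2(H\cap D_w)=\varinjlim_U H^2(U\cap D_w), \]
the class $\alpha$ is non-zero on $H\cap D_w$. In particular $D_w$ is not free, so it is conjugate to $D_v$ for some $v\in I_K$.
\end{proof}

\begin{lemma}\label{lem:recover}
The groups $D_v$, for $v\in I_K$, represent without repetition the conjugacy classes of maximal Demushkin subgroups of $G$.
\end{lemma}

\begin{proof}
Let $H\subset G$ be a closed Demushkin subgroup. A proper closed subgroup of $H$ lies in the kernel of some non-zero $\chi\in H^1(H)$, and a generator of $H^2(H)$ can be written as $\chi\cup\chi'$. So $H^2(H)$ restricts to zero on every proper closed subgroup. By Proposition \ref{prop:factors}, we must have $H\subset gD_ug^{-1}$ for some $u\in I_K$ and $g\in G$.

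It remains to show that an inclusion $D_v\subset gD_ug^{-1}$ with $u,v\in I_K$ forces $u=v$ and is an equality. The images of $D_v$ and $D_u$ in $V(G)$ are non-zero, and are independent if $u\neq v$. Thus $u=v$. Then $D_v$ and $gD_vg^{-1}$ have images of the same order in every finite continuous quotient of $G$, so they are equal.
\end{proof}

\subsection{The classification}\label{ss:class}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By Lemma \ref{lem:serre}, an abstract isomorphism $G_K(p)\simeq G_L(p)$ induces a bijection on closed Demushkin subgroups which preserves inclusions, conjugacy and isomorphism types. So (1) implies (2) by Lemma \ref{lem:recover}. The converse follows from Proposition \ref{prop:factors} and Corollary \ref{cor:iso}.
\end{proof}

For odd $p$, Demushkin groups are determined up to isomorphism by their rank and the order of the torsion subgroup of their abelianization \cite[Chapter III, \S 9]{NSW}. This makes the answer explicit. Define $s(K)\geq1$ by $p^{s(K)}=|\mu_{p^\infty}(K(\mu_p))|$.

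\begin{corollary}\label{cor:odd}
Let $p$ be odd. The following data form a complete invariant of the abstract group $G_K(p)$:
\begin{enumerate}
\item The integer $s(K)$.
\item The finite multiset of pairs $([K_v:\Q_p],q_v)$, where $v$ runs over the places above $p$ with $\mu_p\subset K_v$.
\end{enumerate}
\end{corollary}

\begin{proof}
By (a), the multiset in (2) describes the groups $D_v$, $v\in I_K$, of rank greater than $2$. The remaining ones have rank $2$, and are determined by $q_v$. For $v\in I_K$, the field $K_v$ contains $K(\mu_p)$, so $q_v\geq p^{s(K)}$. On the other hand, $\Gal(K(\mu_{p^\infty})/K(\mu_p))=1+p^{s(K)}\Z_p$, so $K(\mu_{p^{k+1}})\neq K(\mu_{p^k})$ for all $k\geq s(K)$. By Chebotarev's theorem, for each such $k$ there are infinitely many $v$ with $q_v=p^k$. Thus the multiset of factors of rank $2$ determines, and is determined by, $s(K)$. Now apply Theorem \ref{thm:global}.
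\end{proof}

\begin{example}
Let $p$ be odd, and let $K$ be a number field in which $p$ is unramified. Then $s(K)=1$ and the multiset is empty, so $G_K(p)$ is abstractly isomorphic to $G_\Q(p)$. These groups have infinitely many topological isomorphism types, since the number of independent $\Z_p$-extensions of $K$ is finite and exceeds the number of complex places. The same invariants occur for $K=\F_\ell(t)$, if $\ell\neq p$ is a prime with $\ell^{p-1}\not\equiv1\pmod{p^2}$. So the abstract group $G_K(p)$ determines neither the degree nor the characteristic of $K$.
\end{example}

Using all primes at once does not recover the field either:

\begin{example}
Let $K=\Q(\sqrt{-d})$, where $d>0$ is squarefree and $d\equiv23\pmod{24}$, so that $2$ and $3$ split in $K$. For odd $p$, we have $s(K)=1$, and no completion of $K$ above $p$ contains $\mu_p$. So the abstract group $G_K(p)$ is independent of $d$.

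For $p=2$, the set $I_K$ consists of two places with completion $\Q_2$, together with all places of odd residue characteristic. At a place $v$ of the second kind, $D_v$ is the semidirect product $\Z_2\rtimes\Z_2$ in which a generator acts by the norm $N$ of $v$. Its isomorphism type depends only on the closed subgroup of $\Z_2^\times$ generated by $N$, which is a locally constant function of $N\in\Z_2^\times\setminus\{\pm1\}$. The $2$-adic cyclotomic character of $K$ is surjective, so by Chebotarev's theorem each such subgroup occurs infinitely often. By Theorem \ref{thm:global}, the abstract group $G_K(2)$ is also independent of $d$.

Thus the maximal pronilpotent Galois groups $\prod_pG_K(p)$ of these infinitely many fields are all abstractly isomorphic.
\end{example}

\end{document}
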